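# Closed-form rate of thermal phase slips at a rotating weak link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the rate of thermal phase slips in a ring condensate with a rotating weak link, described by the stochastic Gross-Pitaevskii equation. For a thin ring with a point link we solve the problem at every link strength and every subcritical velocity. The full fluctuation determinant is an elementary function, and at weak damping the growth rate of the unstable mode is the unique root of an explicit algebraic equation. The resulting rate involves no projection onto a reaction path and no adjustable attempt frequency. Near the critical current we also treat long three-dimensional rings in which the thermal cloud does not follow the link. The Arrhenius law then holds with an effective temperature, which we find in closed form. A cloud that lags behind the link lowers the rate.

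## I. Introduction

A persistent current in a toroidal Bose-Einstein condensate (BEC) can be switched by a rotating repulsive barrier [1], and its lifetime depends strongly on temperature [2]. Thermal activation is the natural first explanation, as in superconducting wires [3] and Josephson junctions [4].

Snizhko *et al.* [5] studied this process with the stochastic Gross-Pitaevskii equation (sGPE). They projected the Fokker-Planck equation onto one trajectory and obtained an Arrhenius law whose prefactor is proportional to the damping $\gamma$ for $\gamma\ll1$. As they stress, the projection has no small parameter: it drops the transverse fluctuations and the non-dissipative dynamics. They also left open the case of a cloud that rotates at a different rate from the barrier.

Kunimi and Danshita included the missing degrees of freedom through Langer's formula [6]. They evaluated it numerically for a lattice [7] and for a quasi-two-dimensional ring [8]. Mehdi *et al.* simulated the three-dimensional stochastic dynamics [9].

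Analytic results are partial. Hakim found the stationary flows past a point obstacle and the barrier between them [10]. The instability of the saddle has been studied near threshold [11] and for a soliton at rest [12]. A very strong link reduces to a Josephson junction shunted by sound [13]. To our knowledge, no closed expression for the rate at arbitrary link strength and velocity is available.

Our first objective is to find this expression for a thin ring. It is given by Eq. (15). Our second objective is to find the activation law when the cloud and the link rotate at different rates, so that the steady state is out of equilibrium and Langer's formula does not apply. The answer near threshold is given by Eqs. (22) and (23).

Section II defines the model. Section III treats the noiseless problem, and Sec. IV adds the noise. Section V concludes. The longer calculations are in the appendices.

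## II. Model

We set $\hbar=M=k_B=1$ and work in the frame of the link, which rotates at angular velocity $\Omega$ around a ring of radius $R$. The sGPE of Ref. [5] is

$$
(i-\gamma)\partial_t\psi=\frac{\delta H}{\delta\psi^*}+\gamma v\,\partial_x\psi+\eta,\qquad
\langle\eta^*(\mathbf r,t)\eta(\mathbf r',t')\rangle=2\gamma T\,\delta(\mathbf r-\mathbf r')\delta(t-t'). \tag{1}
$$

Here $H$ is the grand-canonical energy in the rotating frame, $x$ is the arc length, and $v$ is the velocity of the cloud relative to the link. Except in Sec. IV C, we put $v=0$ and take the ring to be thin.

For a thin ring we rescale $\psi$ so that the coupling constant is one, and remove the rotation term by a gauge transformation. Then

$$
H=\int_0^L\!dx\Big[\tfrac12|\psi'|^2+(V-\mu)|\psi|^2+\tfrac12|\psi|^4\Big],\qquad L=2\pi R. \tag{2}
$$

A nodeless state with winding number $\ell$ has the total phase advance $\Theta=2\pi\ell-\Omega RL$. We orient $x$ so that $\Theta>0$. A point link is $V=U\delta(x)$ with $U>0$.

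In the long-ring formulas we also set the sound velocity $c$ to one. Times are then measured in $\hbar/Mc^2$, $U$ in $\hbar c$, and energies and $T$ in $\hbar nc$, where $n$ is the linear density.

## III. Stationary states and the instability of the saddle

We first recall Hakim's solutions and check that his saddle is the lowest exit from the metastable well. We then find its growth rate.

### A. Stationary states

Let $u>0$ be the flow velocity far from the link. The density there is $c^2=\mu-u^2/2$, the current is $j=c^2u$, and we write $\kappa^2=c^2-u^2$. Up to a constant phase, chosen so that $\psi(0)>0$, the solutions are [10]

$$
\psi=e^{iux}\,[y(x)-iu],\quad y(x)=\kappa\tanh\kappa(x+x_0)\quad(x>0),\qquad \psi(-x)=\psi(x)^*. \tag{3}
$$

We write $r^2=|\psi|^2=y^2+u^2$ and $w=y'=\kappa^2-y^2$. In algebraic relations these symbols denote values at $x=0^+$. The jump condition $r'=Ur$ becomes $Ur^2=yw$, or

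$$
P(y)\equiv y^3+Uy^2-\kappa^2y+Uu^2=0. \tag{4}
$$

Below the critical velocity there are two positive roots, $y_s<y_m<\kappa$. They belong to the saddle and to the metastable minimum.

On the ring, these solutions hold up to terms exponentially small in $\kappa L$, provided

$$
\Theta=uL+\phi,\qquad \phi=2\arctan\frac uy-2\arctan\frac u\kappa. \tag{5}
$$

The quantity $\phi$ is the phase drop across the link.

### B. The energy barrier

For any nodeless $\psi=re^{i\theta}$ and any $u$, completing the square gives

$$
H-j\Theta+L\big(\tfrac12c^4+ju\big)=\frac12\int\!dx\Big[r'^2+r^2\Big(\theta'-\frac j{r^2}\Big)^2+\Phi(r)^2\Big]+Ur(0)^2, \tag{6}
$$

where $\Phi^2=(c^2-r^2)^2(r^2-u^2)/r^2$. The states (3) have $\theta'=j/r^2$ and $|r'|=\Phi$. For them the right-hand side is $F(y)=2\int_r^c\Phi\,dr+Ur^2$, and

$$
H=-\tfrac12Lc^4+j\phi+F,\qquad F=2c^2(\kappa-y)-\tfrac23(\kappa^3-y^3)+Ur^2-j\phi. \tag{7}
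$$

In a long ring the two states with the same $\Theta$ have velocities $u_m-u_s\simeq\Delta\phi/L$, where $\Delta\phi=\phi_s-\phi_m$. The change of the first term of $H$ then cancels that of the second. With $c=1$, the barrier $F(y_s)-F(y_m)$ is

$$
\begin{aligned}
\Delta E&=2(y_m-y_s)-\tfrac23(y_m^3-y_s^3)-U(y_m^2-y_s^2)-u\,\Delta\phi,\\
\Delta\phi&=2\arctan(u/y_s)-2\arctan(u/y_m).
\end{aligned} \tag{8}
$$

No other path is lower. To change the winding number, $\min_xr$ must fall from $r_m$ to zero, so it passes through $r_s$. At that moment use Eq. (6) with $u=u_s$. Since $\Phi^2\ge0$ everywhere, the right-hand side is at least $2\int_{r_s}^{\max r}|\Phi|\,dr+Ur_s^2$. If it does not exceed $F(y_s)$, then $\int\Phi^2dx$ is bounded, so $r$ comes within $O(L^{-1/2})$ of $c$. The missing part of the integral over $r$ is then $O(1/L)$. Hence $H\ge H_s-O(1/L)$ somewhere on every phase-slip path.

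### C. Growth rate of the unstable mode

Take $\gamma=0$, $L\to\infty$, $c=1$ and $y=y_s$. For $s>2\kappa$ define

$$
h=y+\frac s2,\qquad K=\frac{s^2-4\kappa^2}{2},\qquad \varepsilon=\frac{2u}{\sqrt{s^2+4u^2}},\qquad e=1-\frac{\varepsilon^2}{r^2}, \tag{9}
$$

and

$$
Q=4hw(s+y)-s^2h^2-2w^2+2Uh(w-h^2)+Keh^2. \tag{10}
$$

We prove in Appendix A that the saddle has exactly one growing mode. Its growth rate is

$$
\boxed{\ \lambda=\tfrac12K\sqrt{1-\varepsilon^2},\qquad\text{where}\quad (he+U)\,Q=K(1-\varepsilon^2)\,h^3.\ } \tag{11}
$$

The second equation has exactly one root $s>2\kappa$. After clearing denominators it is a polynomial equation in $s$.

The eigenvalue is simple and isolated, so weak damping shifts it by $O(\gamma)$. On a finite ring the emitted sound returns to the link, and Eq. (11) is replaced by Eq. (A9).

### D. Section summary

The saddle of Eq. (4) is the lowest exit from the well. Its growth rate is known exactly and stays finite as $\gamma\to0$.

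## IV. Phase slips under thermal noise

### A. The fluctuation determinant

Write $H(\psi+f)=H(\psi)+\langle f,\mathcal Hf\rangle+\dots$ at a stationary state, with $\langle f,g\rangle=\mathrm{Re}\int f^*g$. Suppose the well is left over a saddle with one negative direction, and that the global phase is the only zero mode. For $T\to0$ at fixed $\gamma>0$, Langer's formula [6,7] gives the escape rate

$$
\Gamma=\frac{\lambda(\gamma)}{2\pi}\sqrt{\frac{\mathcal D_m}{|\mathcal D_s|}}\;e^{-(H_s-H_m)/T},\qquad \mathcal D=\frac{\det'(2\mathcal H)}{N}. \tag{12}
$$

Here $\lambda(\gamma)$ is the positive eigenvalue of $(i-\gamma)\lambda f=\mathcal H_sf$, and the prime omits the zero mode. The particle number $N$ enters because the circle of states $e^{i\alpha}\psi$ has length $2\pi\sqrt N$. We take this standard formula as our starting point.

In Appendix B we show that, for any potential $V(x)$, any $L$ and any nodeless stationary state,

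$$
\mathcal D=(\operatorname{Tr}\mathsf M-2)\,\frac{\partial\Theta}{\partial j}\Big|_\mu. \tag{13}
$$

The $2\times2$ matrix $\mathsf M$ is the monodromy matrix of the scalar operator

$$\mathcal L=-\partial_x^2+2(V-\mu)+6r^2-3j^2/r^4 .$$

The second factor is the inductance of the ring. Thus all the transverse modes are accounted for by one ordinary differential equation and the current-phase relation.

For a point link, up to terms exponentially small in $\kappa L$,

$$
\mathcal D=e^{2\kappa L}\,\frac{c^2U(\kappa+y)^3}{32\kappa^9(\kappa-y)}\Big[\Big(L-\frac{2\mu}{\kappa c^2}\Big)P'(y)+2G\Big],\qquad G=U+3y-\frac{y^3}{r^2}. \tag{14}
$$

Equations (13) and (14) do not involve $\gamma$.

### B. Results for the rate

For a finite ring, one solves Eqs. (4) and (5) for the two states with the given $\Theta$. One then inserts Eqs. (7), (14) and (A9) into Eq. (12).

For a long ring the result simplifies. The third root of $P$ is $-U-y_s-y_m$, so

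$$\frac{P'(y_m)}{|P'(y_s)|}=\frac{U+2y_m+y_s}{U+y_m+2y_s}.$$

The factors $e^{2\kappa L}$ do not quite cancel. Since $d\kappa/du=-3u/2\kappa$ at fixed $\mu$, we have $(\kappa_m-\kappa_s)L\to-3u\Delta\phi/2\kappa$. For weak damping we obtain

$$
\boxed{\ \Gamma=\frac{\lambda}{2\pi}\left[\frac{(\kappa+y_m)^3(\kappa-y_s)(U+2y_m+y_s)}{(\kappa+y_s)^3(\kappa-y_m)(U+y_m+2y_s)}\right]^{1/2}\exp\Big(-\frac{3u\,\Delta\phi}{2\kappa}-\frac{\Delta E}{T}\Big),\ } \tag{15}
$$

with $\kappa^2=1-u^2$, $\Delta E$ and $\Delta\phi$ from Eq. (8), and $\lambda$ from Eq. (11). The formula holds for every $U>0$ and every subcritical $u$. The limit $T\to0$ is taken first, followed by $L\to\infty$ and $\gamma\to0$.

For a strong link the critical velocity is $u_c=1/2U$. With $z=u/u_c$, the square bracket tends to one and

$$
\Gamma\simeq\frac{\sqrt{1-z^2}}{2\pi U}\exp\Big[-\frac{\sqrt{1-z^2}-z\arccos z}{UT}\Big]. \tag{16}
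$$

This is the Ambegaokar-Halperin rate [4] for a junction shunted by sound [13].

For $U\to0$ the saddle is a weakly pinned gray soliton. Equation (11) gives $\lambda^2\simeq\kappa^3U/2$, while the square bracket tends to $32\kappa^3/U$. The link strength drops out of the prefactor:

$$
\Gamma\simeq\frac{2\kappa^3}{\pi}\exp\Big(-\frac{3u\arccos u}{\kappa}\Big)\,e^{-\Delta E/T}. \tag{17}
$$

The projected prefactor of Ref. [5] is $\gamma/(1+\gamma^2)$ times a quantity independent of $\gamma$. In the present model it is therefore too small by a factor that grows as $1/\gamma$.

### C. A cloud that does not follow the link

We now allow $v\ne0$, a three-dimensional channel, and a mirror-symmetric link of any shape. Away from the link the channel has linear density $n$, sound velocity $c$ and flow velocity $u$. We define its admittance $Y=n/c$.

We assume that the current-phase relation has a regular maximum,

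$$
j(\phi,\mu)\simeq j_c(\mu)-\tfrac12\alpha(\phi-\phi_c)^2,\qquad \beta\equiv dj_c/d\mu. \tag{18}
$$

We also assume $|v-u|<c$, and that all other modes of the metastable state remain damped.

Let the mean current be $j_c-\Delta j$, and put $\epsilon=(\Delta j/j_c)^{1/2}$. During an escape $\phi-\phi_c\sim\epsilon$ and $\partial_t\sim\lambda\sim\epsilon$. The variations of the current and of the chemical potential are of order $\epsilon^2$. We work to leading order in $\epsilon$, at fixed large $\Delta E/T$, in the regime

$$
\text{size of the link}\ \ll\ c/\lambda\ \ll\ L_d\ \ll\ L,
$$

where $L_d\propto1/\gamma$ is the damping length of sound. Static shifts of order $\gamma v$ are absorbed into $\Delta j$.

*The channel.* On the scale $c/\lambda$ the channel obeys linear undamped acoustics:

$$\partial_t\delta n+\partial_x\delta j=0,\qquad \partial_t\delta u+\partial_x\delta\mu=0,$$

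where $\mu$ includes the kinetic term $u^2/2$. A wave moving at $u\pm c$ has $\delta j=\pm Y\delta\mu$. Let $A_+$ and $A_-$ be the values of $\delta\mu$ in the waves arriving from the left and from the right. On the two sides of the link,

$$
\delta j_L=Y(2A_+-\delta\mu_L),\qquad \delta j_R=Y(\delta\mu_R-2A_-). \tag{19}
$$

*The link.* Its excess grand potential satisfies $dE=j\,d\phi-N_{\rm link}\,d\mu$. Hence $\partial N_{\rm link}/\partial\phi=-\beta$ at the maximum. Denoting the mean of the two sides by a bar, we have to order $\epsilon^2$

$$
\dot\phi=\delta\mu_L-\delta\mu_R,\qquad \delta j_R-\delta j_L=\beta\dot\phi,\qquad \overline{\delta j}=\Delta j-\tfrac12\alpha(\phi-\phi_c)^2+\beta\,\overline{\delta\mu}. \tag{20}
$$

These are the Josephson relation, particle conservation, and Eq. (18). A term proportional to $\dot\phi$ in the last relation would be of the same order. It is forbidden because reflection combined with time reversal preserves $j$ and $\phi$ but reverses $\dot\phi$.

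Equations (19) and (20) give $\overline{\delta\mu}=A_++A_-+\beta\dot\phi/2Y$ and $\overline{\delta j}=Y(A_+-A_-)-Y\dot\phi/2$. Therefore

$$
\zeta\dot\phi=-\Delta j+\tfrac12\alpha(\phi-\phi_c)^2+(Y-\beta)A_+-(Y+\beta)A_-,\qquad \zeta=\frac{Y^2+\beta^2}{2Y}. \tag{21}
$$

The friction $\zeta$ is due to dipole and monopole radiation of sound and does not depend on $\gamma$.

*The noise.* Since $L\gg L_d$, the arriving waves were created in the uniform channel. There Eq. (1) has the exact steady state $\exp[-(H-v\mathcal P)/T]$, where $\mathcal P$ is the momentum. A phonon of frequency $\omega=(u\pm c)k$ thus has the mean energy $T\omega/(\omega-vk)$, which is a Doppler-shifted temperature $T_\pm$.

The energy flux $Y\langle A_\pm^2\rangle$ equals $T_\pm\int_0^\infty d\omega/2\pi$. The $A_\pm$ are therefore independent Gaussian white noises of strength $T_\pm/2Y$. The total noise in Eq. (21) has strength $2\zeta T_{\rm eff}$, with

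$$
\boxed{\ T_{\rm eff}=\frac{(Y-\beta)^2\,T_++(Y+\beta)^2\,T_-}{2(Y^2+\beta^2)},\qquad T_\pm=T\,\frac{c\pm u}{c\pm u\mp v}.\ } \tag{22}
$$

*The rate.* Equation (21) describes an overdamped particle in a cubic potential. Kramers' formula [14] gives

$$
\Gamma=\frac{\lambda}{2\pi}\,e^{-\Delta E/T_{\rm eff}},\qquad \lambda=\frac{\sqrt{2\alpha\Delta j}}{\zeta},\qquad \Delta E=\frac43\sqrt{\frac2\alpha}\,\Delta j^{3/2}. \tag{23}
$$

Only static properties of the link enter. For a point link and $v=0$, Eq. (23) must agree with the exact Eq. (15), which was derived independently. Appendix C confirms this for every $U$.

The drift changes the exponent by an amount that does not vanish as $\gamma\to0$, although the drift term in Eq. (1) is proportional to $\gamma$. If the cloud and the condensate are at rest while the link moves, then $v=u$ and

$$
T_{\rm eff}=T\Big[1-\frac uc\,\frac{2Y\beta}{Y^2+\beta^2}\Big]. \tag{24}
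$$

For a point link with $c=1$ this is $T(1-r^2)(1+2r^2)/(1+3r^2)$, where $r^2$ is the density at the link at threshold.

Both $T_+$ and $T_-$ are convex in $v$, and $T_{\rm eff}=T$ at $v=0$. If the critical current grows with $\mu$, so that $\beta>0$, Eq. (24) therefore implies

$$T_{\rm eff}<T\qquad\text{for all }0<v\le u.$$

Among all cloud velocities between co-rotation and rest, co-rotation gives the largest escape rate. By Eq. (23), the thermal lowering of the threshold scales as $T_{\rm eff}^{2/3}$, up to a logarithm.

### D. Section summary

Equation (15) includes every fluctuation mode and the Hamiltonian dynamics. Equations (22) and (23) extend the activation law to a non-equilibrium steady state. The results have three limitations.

*Order of limits.* At fixed $T$ and extremely weak damping, trajectories can recross the saddle and reduce the rate below Langer's value [14,15]. We have not calculated this correction.

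*Range of the drift result.* Section IV C is a leading-order asymptotic derivation for long rings near threshold. For $L\lesssim L_d$ the arriving waves retain a memory of the link, and Eq. (22) does not apply.

*Experiment.* The ring of Ref. [1] is neither thin nor long compared with $L_d$. We make no quantitative claim about it.

## V. Conclusion

We have found the thermal phase-slip rate of a thin ring with a rotating point link in closed form, from the Josephson limit to the soliton limit. The new ingredients are the exact growth rate (11) and the determinants (13) and (14). They replace the uncontrolled projection of Ref. [5], and the numerical diagonalizations of Refs. [7,8], by explicit expressions for this model.

Near the critical current of a long ring we have also found the effect of a cloud that does not follow the link. The link is driven by two streams of phonons at different temperatures. A lagging cloud makes thermal escape rarer, so in this regime it cannot bring the threshold below that for a co-rotating cloud.

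## Appendix A: The unstable mode

**Solutions on a half-line.** Put $c=1$ and perturb Eq. (3) by $e^{iux}(a+ib)e^{\lambda t}$. For $x>0$,

$$
\begin{aligned}
\lambda a&=-\tfrac12b''-ua'-wb-2u(ya-ub),\\
-\lambda b&=-\tfrac12a''+ub'-wa+2y(ya-ub).
\end{aligned} \tag{A1}
$$

Using $y'=w$ and $w'=-2yw$, one verifies the solutions

$$
a=e^{-qx}\Big(w-qy+\frac{2u\lambda}q-\frac{q^2}2\Big),\qquad b=e^{-qx}\lambda\Big(1+\frac{2y}q\Big), \tag{A2}
$$

where $q^4-4\kappa^2q^2-8u\lambda q+4\lambda^2=0$. These are the known squared Jost solutions of the dark soliton [16].

The function $\lambda(s)=\tfrac12K\sqrt{1-\varepsilon^2}$ increases from $0$ to $\infty$ on $s>2\kappa$. With this parametrization the quartic factorizes as

$$(q^2-sq+p)\,\big(q^2+sq+K(1+\varepsilon)\big),\qquad p=K(1-\varepsilon).$$

The roots $q_1,q_2$ of the first factor have positive real parts and give the two decaying solutions.

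**Matching.** The perturbation of $\ln\psi$ is $\nu+i\theta$, where

$$\nu=(ya-ub)/r^2,\qquad\theta=(ua+yb)/r^2.$$

It is continuously differentiable at the link, because the jump of $\psi'/\psi$ is always $2U$. Hence $\nu$, $\theta$, $\sigma=r^2\nu'$ and $J=r^2\theta'+2u\nu$ are continuous.

For two solutions with rates $\lambda_1,\lambda_2$, define

$$
\begin{aligned}
W&=\nu_1\sigma_2-\sigma_1\nu_2+\theta_1J_2-J_1\theta_2\\
&=a_1a_2'-a_1'a_2+b_1b_2'-b_1'b_2-2u(a_1b_2-b_1a_2).
\end{aligned}
$$

Equation (A1) gives

$$
W'=2(\lambda_1+\lambda_2)(a_1b_2-b_1a_2). \tag{A3}
$$

So the two-dimensional spaces of solutions decaying to the left at rates $\lambda$ and $-\lambda$ are orthogonal complements with respect to $W$.

The symmetry $\psi(x,t)\to\psi^*(-x,-t)$ maps the right-decaying solutions at rate $\lambda$ onto the left-decaying ones at rate $-\lambda$. At the link it acts as $(\nu,\theta,\sigma,J)\to(\nu,-\theta,-\sigma,J)$. Therefore $\lambda$ is an eigenvalue exactly when the matrix

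$$B_{ik}=\nu_i\sigma_k+\sigma_i\nu_k-\theta_iJ_k-J_i\theta_k,$$

built from the two right-decaying solutions, is singular.

Let $[f,g]=(f_1g_2-f_2g_1)/(q_1-q_2)$, which stays regular at $q_1=q_2$. Expanding $\det B=0$ gives

$$
4[\nu,J]\,[\theta,\sigma]=\big([\nu,\sigma]+[\theta,J]\big)^2. \tag{A4}
$$

**The brackets.** Using $q^2=sq-p$, write every quantity as $f^{(0)}+f^{(1)}\bar q$, where $\bar q=s-q=p/q$. Then $[f,g]=f^{(0)}g^{(1)}-f^{(1)}g^{(0)}$. Put $m=\lambda/p$ and $\tau=2um$. The definitions imply

$$4\lambda m=K(1+\varepsilon),\quad \tau=\frac{s\varepsilon}{2(1-\varepsilon)},\quad \tfrac12K\varepsilon^2=u^2-\varepsilon^2,\quad K=2h(s-h)-2w.$$

Equation (A2) gives $J=-\lambda Ze^{-qx}$ and $2r^2\nu=(Ze^{-qx})'$, with

$$Z(y,q)=y^2+\kappa^2+qy+2u\lambda/q.$$

At $x=0$,

$$
\begin{aligned}
a&=w-sh+\tfrac12p+(h+\tau)\bar q, & b&=m(p+2y\bar q),\\
Z&=y^2+\kappa^2+ys+(\tau-y)\bar q, & b'&=m[-2ph+(p+2w)\bar q],\\
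2r^2\nu&=2yw+p(y-\tau)-2yhs+2yh\,\bar q .
\end{aligned} \tag{A5}
$$

From the first row, $\Delta\equiv[a,b]=mh(2w-sh)$. Since $h'=w$, we have $\Delta e^{-sx}=m(h^2e^{-sx})'$, and Eq. (A3) integrates to

$$
[\nu,\sigma]+[\theta,J]=4\lambda mh^2. \tag{A6}
$$

Multiplying out Eq. (A5), and using $yw=Ur^2$, gives

$$
[\nu,J]=\frac{\lambda}{2r^2}\,[Z,2r^2\nu]=\frac{\lambda h\,(he+U)}{1-\varepsilon}. \tag{A7}
$$

For the last bracket, the definitions of $\theta$ and $\sigma$ give

$$r^2[\theta,\sigma]=uy\big([a,a']-[b,b']\big)-u^2[a,b']+y^2[b,a']+yw\Delta .$$

The terms on the right are

$$
\begin{aligned}
[b,b']&=\lambda m(2h^2-K\varepsilon),\\
[a,b']&=m\big[h^2(K-2w)+\tfrac12K^2\varepsilon^2\big],\\
[a,a']&=4\lambda mh^2+2u\Delta-[b,b'],\\
[b,a']&=[a,b']-m\big[s^2h^2-4hw(s+y)+2w^2\big].
\end{aligned}
$$

The first two follow from Eq. (A5). The third follows from Eq. (A6) and the second form of $W$. The fourth follows by differentiating $\Delta e^{-sx}$. Summing them gives

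$$
[\theta,\sigma]=mQ. \tag{A8}
$$

Inserting Eqs. (A6)–(A8) into Eq. (A4) gives Eq. (11).

**Existence.** At $s=2\kappa$ we have $K=0$, $Q=-2h^2P'(y)$ and $he+U=\kappa yh/r^2$. Since $P'(y_s)<0$, the left side of the equation for $s$ exceeds the right side. For $s\to\infty$ the two sides behave as $-s^5/16$ and $+s^5/16$. So there is a root.

**Uniqueness.** The linearized flow conserves $\langle f,\mathcal Hf\rangle$. This form therefore vanishes on the invariant subspace with $\mathrm{Re}\,\lambda>0$, whose elements decay backward in time.

On the other hand, $r'$ is a positive solution of $\mathcal Lr'=0$ on $x>0$. So $\mathcal L$ is positive on functions that vanish at the link. By Eq. (B1), the form is then positive on nonzero decaying perturbations with $\nu(0)=0$.

A two-dimensional unstable subspace would contain such a perturbation. Hence there is only one unstable eigenvalue, and it is simple.

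**Finite ring.** Let $\mathbf V(y,q)=(\nu,\theta,\sigma,J)$ be calculated from Eq. (A2) at $x=0$. The corresponding vector on the left of the link is $\mathbf V(-y,q)$. In the bulk the two solutions are the same plane wave, with amplitudes proportional to $Z(\pm\kappa,q)$. Up to terms exponentially small in $\kappa L$, the growth rate is a positive root of

$$
\det\big[Z(-\kappa,q_i)\,\mathbf V(y,q_i)-e^{-q_iL}Z(\kappa,q_i)\,\mathbf V(-y,q_i)\big]_{i=1,\dots,4}=0. \tag{A9}
$$

Here the $q_i$ are the four roots of the quartic, and the trivial zeros at coinciding $q_i$ are discarded.

## Appendix B: The determinant

**General potential.** Let $\rho$ and $\theta$ be the perturbations of the amplitude and the phase. Expanding Eq. (2) gives

$$
2\langle f,\mathcal Hf\rangle=\int dx\,\big[\rho\,\mathcal L\rho+r^2(\theta'+\chi\rho)^2\big],\qquad \chi=2j/r^3. \tag{B1}
$$

The map from $f$ to $(\rho,r\theta)$ is a pointwise rotation, so it preserves the determinant.

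We use Hill's formula: the determinant of a periodic operator $-\partial_x^2+\mathcal V(x)$ equals $\operatorname{Tr}\mathsf M-2$, up to a constant independent of $\mathcal V$ [17].

The phase block is $-\partial_x^2+r''/r$, with the solutions $r$ and $r\int^x dx/r^2$. Adding a small constant to this operator and differentiating $\operatorname{Tr}\mathsf M$ gives $\det'=NI$, where $I=\int dx/r^2$.

The minimum of the second term of Eq. (B1) over periodic $\theta$ is $(\int\chi\rho)^2/I$. The Schur complement of the phase block is therefore $\mathcal L+|\chi\rangle\langle\chi|/I$, and

$$
\det{}'(2\mathcal H)=N\det\mathcal L\;\big(I+\langle\chi,\mathcal L^{-1}\chi\rangle\big). \tag{B2}
$$

With a lattice cutoff these steps are finite-dimensional linear algebra. The phase block then acquires a product of cosines of the bond phases, which tends to one in the continuum limit.

Now differentiate the stationary equation $r''=j^2/r^3+2(V-\mu+r^2)r$ with respect to $j$. This gives $\partial_jr=-\mathcal L^{-1}\chi$. Since $\Theta=j\int dx/r^2$, the last factor of Eq. (B2) equals $\partial\Theta/\partial j$. This proves Eq. (13).

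**Point link.** Far from the link, $\mathcal L=-\partial_x^2+4\kappa^2$. The decaying solution $\mathcal E(x)\sim e^{-2\kappa x}$ is proportional to $r'=yw/r$. Using $e^{-2\kappa x_0}=(\kappa-y)/(\kappa+y)$, we find

$$
\mathcal E(0)=\frac{c\,y(\kappa+y)^2}{4\kappa^3r},\qquad U-\frac{\mathcal E'(0)}{\mathcal E(0)}=\frac{P'(y)}y .
$$

The growing part of $\operatorname{Tr}\mathsf M$ is fixed by the Wronskian of $\mathcal E(x)$ and $\mathcal E(-x)$ across the link:

$$
\operatorname{Tr}\mathsf M-2\simeq e^{2\kappa L}\,\frac{\mathcal E(0)^2P'(y)}{2\kappa y}=e^{2\kappa L}\,\frac{c^2U(\kappa+y)^3P'(y)}{32\kappa^7(\kappa-y)}. \tag{B3}
$$

At fixed $\mu$ we have $dj/du=\kappa^2$ and $dy/du=-u(3y+2U)/P'$. Equation (5) then gives

$$
\kappa^2\frac{\partial\Theta}{\partial j}=L-\frac{2\mu}{\kappa c^2}+\frac{2G}{P'(y)}. \tag{B4}
$$

Multiplying Eq. (B3) by $\partial\Theta/\partial j$ gives Eq. (14).

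The form (B1) is non-negative when $\rho(0)=0$, so $\mathcal H$ has at most one negative direction. In a long ring $\mathcal D_m>0$ and $\mathcal D_s<0$. The two states thus have zero and one negative directions, as Eq. (12) requires.

## Appendix C: Comparison of the two calculations near threshold

Put $c=Y=1$. At threshold $P=P'=0$, which gives

$$y^2=\tfrac12r^2(1-r^2),\qquad u^2=\tfrac12r^2(1+r^2).$$

Differentiating Eq. (4) with respect to $\mu$ gives $du_c/d\mu=y^2/u\kappa^2$. Hence $\beta=u+y^2/u=r^2/u$. By Eq. (B4), the slope of the current-phase relation at the saddle is

$$\sqrt{2\alpha\Delta j}=|dj/d\phi|\simeq\kappa^2|P'|/2G.$$

The acoustic result (23) is therefore

$$
\lambda=\frac{\kappa^2|P'(y_s)|}{G\,(1+\beta^2)}. \tag{C1}
$$

Now expand Eq. (11) at $s=2\kappa+\delta s$. To first order,

$$\lambda\simeq\kappa^2\delta s,\qquad Q\simeq-2h^2(P'+G\,\delta s),\qquad K(1-\varepsilon^2)h^3\simeq2\kappa^3h^3\delta s.$$

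With $he+U\simeq\kappa yh/r^2$, this gives

$$
\lambda=\frac{\kappa^2|P'(y_s)|}{G+\kappa^2r^2/y}. \tag{C2}
$$

At threshold $\kappa^2r^2/(yG)=2r^2/(1+r^2)=\beta^2$, so Eqs. (C1) and (C2) coincide. The determinant factor in Eq. (15) tends to one as $y_s\to y_m$. The two rates therefore agree for every $U$. Both reproduce the square-root scaling of $\lambda$ found in Ref. [11].

## References

1. K. C. Wright, R. B. Blakestad, C. J. Lobb, W. D. Phillips, and G. K. Campbell, Phys. Rev. Lett. **110**, 025302 (2013).
2. A. Kumar, S. Eckel, F. Jendrzejewski, and G. K. Campbell, Phys. Rev. A **95**, 021602(R) (2017).
3. J. S. Langer and V. Ambegaokar, Phys. Rev. **164**, 498 (1967); D. E. McCumber and B. I. Halperin, Phys. Rev. B **1**, 1054 (1970).
4. V. Ambegaokar and B. I. Halperin, Phys. Rev. Lett. **22**, 1364 (1969).
5. K. Snizhko, K. Isaieva, Y. Kuriatnikov, Y. Bidasyuk, S. Vilchinskii, and A. Yakimenko, arXiv:1610.08837.
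6. J. S. Langer, Ann. Phys. (N.Y.) **54**, 258 (1969).
7. M. Kunimi and I. Danshita, Phys. Rev. A **95**, 033637 (2017).
8. M. Kunimi and I. Danshita, arXiv:1712.09493.
9. Z. Mehdi, A. S. Bradley, J. J. Hope, and S. S. Szigeti, arXiv:2105.03154.
10. V. Hakim, Phys. Rev. E **55**, 2835 (1997).
11. C.-T. Pham and M. Brachet, Physica D **163**, 127 (2002).
12. J. Takahashi, Y. Nakamura, and Y. Yamanaka, arXiv:1312.0426; I. Ianni, S. Le Coz, and J. Royer, arXiv:1506.03761.
13. H. P. Büchler, V. B. Geshkenbein, and G. Blatter, Phys. Rev. Lett. **87**, 100403 (2001); J. Polo, V. Ahufinger, F. W. J. Hekking, and A. Minguzzi, arXiv:1712.06949.
14. P. Hänggi, P. Talkner, and M. Borkovec, Rev. Mod. Phys. **62**, 251 (1990).
15. O. Gould, J. Hirvonen, A. Shkerin, and S. Sibiryakov, arXiv:2608.00169.
16. X.-J. Chen, Z.-D. Chen, and N.-N. Huang, J. Phys. A **31**, 6929 (1998).
17. W. Magnus and S. Winkler, *Hill's Equation* (Wiley, New York, 1966); R. Forman, Invent. Math. **88**, 447 (1987).
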